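# Schur positivity and total positivity of Askey–Wilson moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho proved the Kim–Stanton conjecture that the normalized moments of a two-parameter Askey–Wilson family have nonnegative coefficients. We prove that these moments, and all mixed moments, are Schur positive. We do so for the full Askey–Wilson family, with moments taken about an arbitrary point. We also extend Cho's multivariate theorem to four free parameters, and show that every minor of the mixed moment matrix has a nonnegative Taylor series. As applications, the polynomials in Rains' conjecture take positive values at all positive parameters, their top-degree parts have nonnegative coefficients, and the conjecture holds at $q=1$ for every fugacity.

## 1. Introduction

Throughout, $\mathbb N=\{0,1,2,\dots\}$, $[k]=(1-q^k)/(1-q)$, and $(x)_k=(x;q)_k=\prod_{i<k}(1-xq^i)$. Several arguments in one symbol denote a product. Schur polynomials are written $s_\mu$, and $h_l=s_{(l)}$.

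### 1.1 The two-parameter family

Define monic polynomials $p^\nu_n$ and mixed moments $\nu_{n,k}$ by $p^\nu_{n+1}=xp^\nu_n-\lambda^\nu_np^\nu_{n-1}$ and $x^n=\sum_k\nu_{n,k}p^\nu_k$, where
$$\lambda^\nu_n=[n]\,\frac{(1+Aq^{n-1})(1+Cq^{n-1})(1-ACq^{n-2})}{(1-ACq^{2n-3})(1-ACq^{2n-1})}.$$
For $n-k\ge0$ even, put $\tau^{\rm KS}_{n,k}=(ACq^{2k+1};q^2)_{(n-k)/2}\,\nu_{n,k}$. For partitions with $n$ parts, zeros allowed, put $V_{\lambda,\mu}=\det(\nu_{\lambda_i+n-i,\mu_j+n-j})$. Let $T^{\rm KS}_\lambda$ be the numerator of $V_{\lambda,\emptyset}$ in lowest terms, with denominator of constant term 1.

Kim and Stanton [KS] conjectured that $\tau^{\rm KS}_{2n,0}\in\mathbb N[A,C,q]$. Cho [Cho] proved that all $\tau^{\rm KS}_{n,k}$ and all $(-1)^{\lambda_2+\lambda_4+\cdots}T_\lambda^{\rm KS}$ lie in $\mathbb N[A,C,q]$. Cho also showed that the numerator of $V_{\lambda,\mu}$ can have coefficients of both signs. In this setting our results give the following.

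**Theorem A.**

1. $\tau^{\rm KS}_{n,k}$ is an $\mathbb N[q]$-linear combination of Schur polynomials $s_\mu(A,C)$.
2. For every real $q>0$, the polynomial $(-1)^{\lambda_2+\lambda_4+\cdots}T^{\rm KS}_\lambda$ is Schur positive in $A,C$.
3. For all $\lambda,\mu$, one of $\pm V_{\lambda,\mu}$ lies in $\mathbb N[q][[A,C]]$.

For example,
$$\tau^{\rm KS}_{4,0}=(2+q)+(3+2q+q^2)s_1+[3](s_2+3s_{11})+(1+2q+3q^2)s_{21}+(q+2q^2)s_{22}.$$
Part 1 implies Cho's positivity theorem. It also shows that for $i\ge j\ge1$, the coefficient of $A^iC^j$ minus that of $A^{i+1}C^{j-1}$ lies in $\mathbb N[q]$. It cannot be strengthened to positivity in $A+C$ and $AC$: at $q=0$, the top-degree part of $\tau^{\rm KS}_{6,0}$ is $AC((A+C)^2-AC)$.

### 1.2 The full family

Let $p_k$ be the Askey–Wilson polynomials with parameters $a,b,c,d$ and base $q$, made monic in $t=2x$. Introduce a further parameter $w$, and put
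$$W=w+w^{-1},\qquad z=abcd,\qquad (t+W)^r=\sum_k m_{r,k}\,p_k,\qquad \tau_{r,k}=(zq^{2k})_{r-k}\,m_{r,k}.$$
Both $m_{r,k}$ and $\tau_{r,k}$ are zero unless $0\le k\le r$. For partitions with $n$ parts, put
$$M_{\lambda,\mu}=\det(m_{\lambda_i+n-i,\,\mu_j+n-j}),\qquad T_\lambda=M_{\lambda,\emptyset}\prod_{i=1}^n(zq^{2n-1-i})_{\lambda_i}.$$
We will see that $\tau_{r,k}$ and $T_\lambda$ are polynomials in $a,b,c,d,q,W$. Make the change of variables
$$b=-u/w,\qquad d=-vw .$$
Let $\mathcal P_m$ be the set of sums
$$\sum_{i+j+k=m}f_{ijk}\,(1-q)^i(1-u)^j(1-v)^k,\qquad f_{ijk}\in\mathbb N[q,u,v,w^{\pm1}],$$
with $\mathcal P_m=\{0\}$ for $m<0$. Then $\mathcal P_l\mathcal P_m\subseteq\mathcal P_{l+m}$. By telescoping, $1-q^iu^jv^k\in\mathcal P_1$ for all $i,j,k\ge0$.

**Theorem 1.** With $a,c,u,v,w,q$ all independent, $\tau_{r,k}=\sum_\mu f_\mu\,s_\mu(a,c)$ with every $f_\mu\in\mathcal P_{r-k}$.

**Theorem 2.** Let $\lambda$ be any partition and let $j\in\mathbb N$.

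1. If $v=q^j$, every coefficient of $T_\lambda$ as a polynomial in $a,c$ lies in $\mathcal P_{|\lambda|}$.
2. If $v=q^j$, $0<q,u<1$ and $w>0$, then $T_\lambda$ is Schur positive in $a,c$.
3. If $0<q,u,v<1$ and $a,c,w>0$, then $T_\lambda>0$.

The case $v=1$ of part 1 leaves $a,b,c,d$ free. It only says that the moments are taken about the point $t=d+d^{-1}$.

**Theorem 3.** With all parameters independent, every Taylor coefficient of $M_{\lambda,\mu}$ in $a,c$ lies in $\mathcal P_{|\lambda|-|\mu|}$.

### 1.3 Rains' conjecture

The parameters of the open asymmetric exclusion process are given by
$$\xi=w^2,\quad \frac{1-q}{\alpha}=(1+aw)(1-u),\quad \frac\gamma\alpha=awu,\quad \frac{1-q}{\beta}=\Big(1+\frac cw\Big)(1-v),\quad \frac\delta\beta=\frac{cv}{w}.\tag{1.1}$$
The Koornwinder moments are $K_{\lambda,\mu}=(w/(1-q))^{|\lambda|-|\mu|}M_{\lambda,\mu}$; see [CKK, §2]. By [C+],
$$\widehat K_\lambda:=K_{\lambda,\emptyset}\prod_{(i,j)\in\lambda}(\alpha\beta-\gamma\delta q^{2n-2-i+j})=\Big(\frac{\alpha\beta w}{1-q}\Big)^{|\lambda|}T_\lambda\tag{1.2}$$
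is a polynomial in $\alpha,\beta,\gamma,\delta,\xi,q$. Rains conjectured that its coefficients are nonnegative [CW2, Conjecture 4.4]. This is known for one-row partitions [CW1, CMW] and for one-column partitions [CKK]. For general $\lambda$ it is known at $(\xi,q)=(1,0)$ and $(1,1)$ [C+].

**Theorem B.** Let $\lambda$ be any partition.

1. $\widehat K_\lambda$ has degree $|\lambda|$ in $(\beta,\delta)$, and its part of that degree has nonnegative integer coefficients. The same holds for $(\alpha,\gamma)$.
2. At $q=1$, for every $\mu\subseteq\lambda$, we have $(\alpha\beta-\gamma\delta)^{|\lambda|-|\mu|}K_{\lambda,\mu}\in\mathbb N[\alpha,\beta,\gamma,\delta,\xi]$.
3. $\widehat K_\lambda>0$ for all positive real $\alpha,\beta,\gamma,\delta,\xi,q$.

Part 2 settles the case $q=1$ of Rains' conjecture and of its two-partition extension, which [C+] proved for $\xi=1$. We do not settle Rains' conjecture in full, nor the conjecture on multivariate coefficients at the end of [Cho].

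Substituting (1.1) into the one-row theorem of [CMW] already shows that $\tau_{r,k}$ has nonnegative monomial coefficients in $a,c$ when $0<q,u,v<1$ and $w>0$. We do not claim this weaker form of Theorem 1 as new.

The idea of shifting one parameter, both in the recurrence and column by column in the determinant, is taken from [Cho]. The weights in Theorem B(1) also occur in the one-column model of [CKK]. Schur positivity comes from a different tool, a $q$-difference operator symmetric in $a$ and $c$.

## 2. Contiguous relations

The polynomials $p_k$ are symmetric in $a,b,c,d$ and satisfy [KLS, §14.1]
$$(t-a-a^{-1})p_k=p_{k+1}-(A^a_k+C^a_k)p_k+A^a_{k-1}C^a_kp_{k-1},\tag{2.1}$$
where
$$A^a_k=\frac{(1-abq^k)(1-acq^k)(1-adq^k)(1-zq^{k-1})}{a(1-zq^{2k-1})(1-zq^{2k})},$$
$$C^a_k=\frac{a(1-q^k)(1-bcq^{k-1})(1-bdq^{k-1})(1-cdq^{k-1})}{(1-zq^{2k-2})(1-zq^{2k-1})}.$$
A superscript $c$ or $d$ means that this parameter is exchanged with $a$. Let $S_a$ be the substitution $a\mapsto qa$, with $b,c,d,q,W$ fixed. Define $S_c$ and $S_d$ likewise. Shifts are always applied before any specialization.

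By (2.1), $p_{k+1}=A^a_kp_k$ at $t=a+a^{-1}$. The shift $S_a$ multiplies the Askey–Wilson weight by $1-at+a^2$. Christoffel's formula therefore gives the first identity below, and the second follows from it and (2.1):
$$(t-a-a^{-1})S_ap_k=p_{k+1}-A_k^ap_k,\qquad p_k=S_ap_k-C^a_kS_ap_{k-1}.\tag{2.2}$$
Expanding $(t+W)^r$ in both bases gives
$$S_am_{r,k}=m_{r,k}-C^a_{k+1}m_{r,k+1},\tag{2.3}$$
$$m_{r+1,k}=(W+a+a^{-1})m_{r,k}+S_am_{r,k-1}-A^a_kS_am_{r,k}.\tag{2.4}$$
The same identities hold with $c$ or $d$ in place of $a$.

Put
$$\chi(x)=1+Wx+x^2,\quad\psi(x)=(1-bx)(1-dx),\quad\varepsilon=W+d+d^{-1},\quad\nabla=\frac1{a-c}(S_c-S_a),$$
and
$$\begin{aligned}
e_k(c)&=(c-d^{-1})(1-adq^k)(1-bdq^k),\\
o_k(c)&=(c-d)(1-q^k)(1-abq^{k-1}),\\
\ell_k(c)&=e_k(c)+o_k(cq)+\varepsilon(1-zq^{2k}),\\
\omega_k&=(1-q^{k+1})(1-abq^k)(1-adq^k)(1-bdq^k).
\end{aligned}$$

**Lemma 4.** For $r,k\ge0$,
$$S_d\tau_{r,k}=S_c\tau_{r,k}+o_{k+1}(c)\,\tau_{r,k+1},\tag{2.5}$$
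$$\nabla\tau_{r,k}=(1-q^{k+1})(1-bdq^k)\,\tau_{r,k+1},\tag{2.6}$$
$$\tau_{r+1,k}=S_cS_d\tau_{r,k-1}+e_k(c)\,S_d\tau_{r,k}+\varepsilon(1-zq^{r+k})\,\tau_{r,k},\tag{2.7}$$
$$\tau_{r+1,k}=S_c^2\tau_{r,k-1}+\ell_k(c)\,S_c\tau_{r,k}+\chi(c)\omega_k\,\tau_{r,k+1},\tag{2.8}$$
$$\tau_{r+1,0}=\mathcal O\tau_{r,0},\qquad\text{where }\ \mathcal O=\frac1{a-c}\big(\chi(a)\psi(c)S_c-\chi(c)\psi(a)S_a\big).\tag{2.9}$$

*Proof.* Direct expansion gives
$$c(1-adX)(1-bdX)-d(1-acX)(1-bcX)=(c-d)(1-zX^2),$$
$$(1-cdX)(1-zX/q)-cd(1-X)(1-abX/q)=(1-cd)(1-zX^2/q).$$
With $X=q^k$, these say that
$$C^c_{k+1}-C^d_{k+1}=\frac{o_{k+1}(c)}{1-zq^{2k+1}},\qquad S_dC^c_k-A^d_k=\frac{e_k(c)}{1-zq^{2k}}.$$

Subtract (2.3) for $c$ from (2.3) for $d$, and multiply by $(zq^{2k+1})_{r-k}$. This gives (2.5). Exchanging $a$ and $d$ gives (2.6).

In (2.4) for $d$, substitute $S_dm_{r,k-1}=S_cS_dm_{r,k-1}+(S_dC^c_k)S_dm_{r,k}$. This holds by (2.3), and also for $k=0$ because $C_0^c=0$. Multiplying by $(zq^{2k})_{r+1-k}$ gives (2.7).

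Multiplying (2.3) for $c$ by the same factor gives
$$(1-zq^{r+k})\tau_{r,k}=(1-zq^{2k})S_c\tau_{r,k}+c\,\omega_k\tau_{r,k+1}.$$
Insert this and (2.5) into (2.7). Since $e_k(c)o_{k+1}(c)+\varepsilon c\,\omega_k=\chi(c)\omega_k$, we obtain (2.8).

Finally, (2.4) at $k=0$ reads
$$a\,m_{r+1,0}=\chi(a)m_{r,0}-\frac{(1-ac)\psi(a)}{1-z}S_am_{r,0}.$$
Eliminate $m_{r,0}$ between this equation and its analogue for $c$, using $a\chi(c)-c\chi(a)=(a-c)(1-ac)$. Multiplying by $(z)_{r+1}$ gives (2.9). ∎

The poles at $d=0$ cancel in $\ell_k(c)$. Hence (2.8) shows that $\tau_{r,k}\in\mathbb Z[a,b,c,d,q,W]$.

## 3. Proof of Theorem 1

Write $\psi(x)=1+\sigma x+\pi x^2$, where $\sigma=u/w+vw$ and $\pi=uv$. Every Schur polynomial in $a,c$ has the form $(ac)^ih_l$. We call $l$ its *gap*.

**Lemma 5.** $\mathcal Oh_l$ is the sum of $(1-\pi q^l)h_{l+1}$ and a $\mathcal P_1$-linear combination of Schur polynomials of gap at most $l$.

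*Proof.* Let $O_{ij}=(a-c)^{-1}(a^ic^jS_c-a^jc^iS_a)$. Since $O_{i+1,j+1}=ac\,O_{ij}$,
$$\mathcal O=(1+W\sigma\,ac+\pi a^2c^2)O_{00}+(WO_{10}+\sigma O_{01})+ac\,(\sigma O_{10}+\pi WO_{01})+(O_{20}+\pi O_{02}).$$
Put $\langle i,j\rangle=(a^ic^j-a^jc^i)/(a-c)$. This is antisymmetric in $i,j$, and it equals $s_{(i-1,j)}$ when $i>j$. We have
$$O_{i0}h_l=\sum_{j=0}^lq^j\langle l+i-j,j\rangle,\qquad O_{0i}h_l=-\sum_{j=0}^lq^{l-j}\langle l+i-j,j\rangle .$$
Pair the index $j$ with $l+i-j$. For $i\le2$ and $0\le j<(l+i)/2$, the coefficient of $s_{(l+i-1-j,\,j)}$ is then as follows.

| | in $O_{i0}h_l$ | in $O_{0i}h_l$ |
|---|---|---|
| $j\ge i$ | $q^j(1-q^{l+i-2j})$ | $q^{j-i}(1-q^{l+i-2j})$ |
| $j<i$ | $q^j$ | $-q^{l-j}$ |

The terms with $j\ge i$ have coefficients in $\mathcal P_1$ and gap less than $l$. Three cases remain.

*Case $(i,j)=(1,0)$.* The contribution is $(W-\sigma q^l)h_l+(\sigma-\pi Wq^l)\,ac\,h_l$. Both coefficients lie in $\mathcal P_1$, because
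$$W-\sigma q^l=\tfrac1w(1-uq^l)+w(1-vq^l),\qquad \sigma-\pi Wq^l=\tfrac uw(1-vq^l)+vw(1-uq^l).$$

*Case $(i,j)=(2,0)$.* The contribution is $(1-\pi q^l)h_{l+1}$.

*Case $(i,j)=(2,1)$.* Here $l\ge1$, and the contribution is $(q-\pi q^{l-1})s_{(l,1)}$. For $l\ge2$ the coefficient lies in $\mathcal P_1$. For $l=1$, combine it with the term $W\sigma\,ac\,O_{00}h_1=W\sigma(1-q)s_{(1,1)}$. The total coefficient is
$$q-uv+W\sigma(1-q)=q(1-u)+u(1-v)+(v+uw^{-2}+vw^2)(1-q)\in\mathcal P_1.\qquad∎$$

We have $\mathcal O(ac\,f)=q\,ac\,\mathcal Of$. Also $(\pi)_l\in(\pi)_{l'}\mathcal P_{l-l'}$ for $l'\le l$. By (2.9), Lemma 5 and induction on $r$,
$$\tau_{r,0}=\sum_{i,l}(\pi)_l\,f_{i,l}\,(ac)^ih_l,\qquad f_{i,l}\in\mathcal P_{r-l}.\tag{3.1}$$
By (2.6),
$$\tau_{r,k}=\frac{\nabla^k\tau_{r,0}}{(q)_k(\pi)_k}.\tag{3.2}$$

Let $G_k=1/(ax,cx)_{k+1}$, so that $G_0=\sum_l h_lx^l$. Then
$$(S_c-S_a)G_k=\big((1-aq^{k+1}x)(1-cx)-(1-cq^{k+1}x)(1-ax)\big)G_{k+1}=(a-c)(1-q^{k+1})\,xG_{k+1}.$$
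Hence $\nabla^kG_0=(q)_kx^kG_k$. The Cauchy identity now gives
$$\frac{\nabla^kh_l}{(q)_k}=\sum_{|\mu|=l-k}s_\mu(1,q,\dots,q^k)\,s_\mu(a,c).$$
Combining this with (3.1), (3.2) and $\nabla(ac\,f)=q\,ac\,\nabla f$, we get
$$\tau_{r,k}=\sum_{i}\sum_{l\ge k}q^{ik}(\pi q^k)_{l-k}\,f_{i,l}\sum_{|\mu|=l-k}s_\mu(1,\dots,q^k)\,(ac)^is_\mu(a,c).$$
All coefficients lie in $\mathcal P_{r-k}$. This proves Theorem 1. ∎

## 4. Lemmas on total positivity

Let $\mathcal R$ be a subsemiring of a commutative ring. Matrices are indexed by $\mathbb N\times\mathbb N$ and have finitely many nonzero entries in each row. Call a matrix *TP* if all its minors lie in $\mathcal R$. We use three standard facts.

- A product of TP matrices is TP, by the Cauchy–Binet formula.
- Each minor of a bidiagonal matrix is the product of the diagonal entries of the corresponding submatrix.
- Each nonzero minor of a tridiagonal matrix is a product of off-diagonal entries and contiguous principal minors.

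Write $\overline N$ for $N$ with row 0 deleted. The next lemma is a variant of the production matrix method; see [PSZ].

**Lemma 6.** Suppose that $N_0,N_1,\dots$ all have row 0 equal to $(1,0,0,\dots)$, and that $\overline{N_i}=N_{i+1}J_i$.

1. If every $J_i$ is TP, then every $N_i$ is TP.
2. Suppose that $J_i=L_iU_i$, where $L_i$ is lower bidiagonal, $U_i$ is upper bidiagonal, and both have positive real entries on their two diagonals. Then the minor of $N_i$ with rows $r_1<\dots<r_n$ and columns $k_1<\dots<k_n$ is positive whenever $k_j\le r_j$ for all $j$.

*Proof.* Induct on the largest row index, for all $i$ at once. A minor that uses row 0 vanishes unless it uses column 0. If it uses both, deleting them leaves it unchanged. A minor that avoids row 0 is a minor of $N_{i+1}J_i$ with all row indices lowered by one. Cauchy–Binet now gives part 1.

For part 2, we may likewise assume $r_1\ge1$. Put $k_j'=\min(k_j,r_j-1)$. This sequence is strictly increasing, and $k_j'\in\{k_j-1,k_j\}$. The Cauchy–Binet term with both intermediate index sets equal to $\{k'_j\}$ is therefore positive. All other terms are nonnegative. ∎

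**Lemma 7.** Let $E,F\in\mathcal R$. A tridiagonal matrix $J$ with entries in $\mathcal R$ is TP in each of the following cases.

1. $J_{k,k}=E+F$ and $J_{k,k+1}J_{k+1,k}=\rho_kEF$, where $\rho_k$ and $1-\rho_k$ lie in $\mathcal R$.
2. For some $x_k,\phi_k,\phi'_k\in\mathcal R$,
$$J_{k,k+1}=1,\qquad J_{k,k}=\phi_k+\phi_k'+x_k(E+F),\qquad J_{k+1,k}=x_{k+1}(\phi_kF+\phi_k'E+x_kEF).$$

*Proof.* It suffices to treat contiguous principal minors.

In case 1, fix the first index and let $\Delta_j$ be the minor of size $j$. Then $\Delta_1-E\Delta_0=F$. For $j\ge2$ and the appropriate $k$,
$$\Delta_j-E\Delta_{j-1}=F(\Delta_{j-1}-E\Delta_{j-2})+(1-\rho_k)EF\Delta_{j-2}.$$
By induction, both $\Delta_j-E\Delta_{j-1}$ and $\Delta_j$ lie in $\mathcal R$.

In case 2, column $k$, read in rows $k-1,k,k+1$, is the sum of the three vectors
$$\big(1,\ x_k(E+F),\ x_kx_{k+1}EF\big),\qquad \phi_k\,(0,\ 1,\ x_{k+1}F),\qquad \phi'_k\,(0,\ 1,\ x_{k+1}E).$$
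Expand the minor multilinearly in its columns. A column of the second or third type has no entry above the diagonal, so the determinant factors at that column. Each term is thus a product of determinants on intervals $[i,j]$ in which all columns after the first have the first type.

By the three-term recurrence for tridiagonal determinants, such a determinant equals
$$x_i\cdots x_j\,h_{j-i+1}(E,F),\qquad \phi_i\,x_{i+1}\cdots x_jE^{j-i},\qquad\text{or}\qquad \phi_i'\,x_{i+1}\cdots x_jF^{j-i},$$
according to the type of its first column. All three lie in $\mathcal R$. ∎

## 5. Proof of Theorem 2

Displaying only the dependence on $c$, put $N(c)=\big(\tau_{r,k}(cq^{-k})\big)_{r,k\ge0}$.

**Lemma 8.** Let $r_i=\lambda_i+n-i$. Then $T_\lambda$ is the minor of $N(cq^{n-1})$ with rows $r_i$ and columns $0,\dots,n-1$. That is,
$$T_\lambda=\det\big(S_c^{\,j-1}\tau_{r_i,n-j}\big)_{i,j=1}^n .$$
In particular, $T_\lambda$ is a polynomial.

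*Proof.* By (2.3), the column $S_c^{n-1-k}m_{\bullet,k}$ equals $m_{\bullet,k}$ plus a linear combination of $m_{\bullet,k+1},\dots,m_{\bullet,n-1}$. So these shifts do not change $M_{\lambda,\emptyset}$. Moreover,
$$S_c^{n-1-k}\tau_{r,k}=\frac{(zq^{n-1})_r}{(zq^{n-1})_k}\,S_c^{n-1-k}m_{r,k}.$$
Extracting the row and column factors produces $\prod_i(zq^{2n-1-i})_{\lambda_i}$. ∎

### Proof of part 1

Define bidiagonal matrices by
$$L(c)_{k,k}=1,\quad L(c)_{k+1,k}=o_{k+1}(cq^{-k}),\qquad U(c)_{k,k}=e_k(cq^{-k}),\quad U(c)_{k,k+1}=1.$$
Equation (2.5) says that $S_dN(c)=N(cq)L(c)$. At $d=-w$ we have $\varepsilon=0$, so (2.7) gives
$$\overline{N(c)}=N(cq)L(c)U(c).$$
Lemma 6, with $N_i=N(cq^i)$, shows that $N(c)$ at $d=-w$ is TP over the semiring generated by the weights $e_k$ and $o_k$. Applying $S_dN(c)=N(cq)L(c)$ repeatedly gives the same conclusion at $d=-wq^j$.

This argument remains valid if the weights are replaced by independent variables of degree one. Then $\tau_{r,k}(c)$ is homogeneous of degree $r-k$, and it involves only weights evaluated at $cq^i$ with $i\ge0$. By Lemma 8 we obtain:

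> $(*)$ At $v=q^j$, the polynomial $T_\lambda$ is a sum of products of exactly $|\lambda|$ factors of the forms
> $$(cq^i+w^{-1})(1+awq^k)(1-uq^k),\qquad (cq^i+wq^l)(1-q^{k+1})(1+auq^{k}/w),$$
> with $i,k,l\ge0$. If $j=0$, then $l=0$ throughout and the sum is nonempty.

The last assertion follows from Lemma 6(2) with all weights set to 1. Each factor in $(*)$ has its coefficients in $\mathcal P_1$, which proves part 1. ∎

### Proof of part 2

Put $P=ac$ and $\mathcal R=\mathbb R_{\ge0}[P]$. The Rogers–Szegő polynomials $H_i$ are defined by
$$G=\frac1{(ax,cx)_\infty}=\sum_iH_i\frac{x^i}{(q)_i}.$$
They satisfy
$$(a+c)H_i=H_{i+1}+P(1-q^i)H_{i-1},\qquad S_cG=(1-cx)G,\qquad\nabla G=xG.$$
They form a basis of the symmetric polynomials in $a,c$ over $\mathbb R[P]$. At $d=-wq^j$, write $\tau_{r,0}=\sum_iR^{(j)}_{r,i}(P)H_i$. We first show that $R^{(j)}$ is TP.

By (2.5) and (2.6),
$$(1-bd)S_d\tau_{r,0}=\mathcal B\tau_{r,0},\qquad \mathcal B=(1-bd)S_c+(c-d)(1-ab)\nabla .$$
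We have $\mathcal B(f(P)H_i)=f(qP)\mathcal BH_i$ and $\mathcal BG=\big(1-bd+x(-d-bP+bd(a+c))\big)G$. Therefore
$$\mathcal BH_i=(1-bdq^i)H_i+(1-q^i)(-d-bP)H_{i-1}+(1-q^i)(1-q^{i-1})\,bdP\,H_{i-2}.$$
Let $B_j$ be the matrix whose row $i$ lists these coefficients at $d=-wq^j$.

Divide row $i$ of $B_j$ by $(q)_i$ and multiply column $l$ by $(q)_l$. The result is obtained by deleting column 0 from the tridiagonal matrix with superdiagonal $1-bdq^i$, diagonal $-d-bP$ and subdiagonal $bdP$. Lemma 7(1), with $E=-d$ and $F=-bP$, shows that $B_j$ is TP.

Let $Y$ be the matrix of multiplication by $(c+w^{-1})(1+aw)=w^{-1}+(a+c)+wP$. Its nonzero entries are
$$Y_{i,i+1}=1,\qquad Y_{i,i}=w^{-1}+wP,\qquad Y_{i,i-1}=(1-q^i)P.$$
It is also TP, by Lemma 7(1). Equation (2.7) at $k=0$ and the identity for $S_d\tau_{r,0}$ give
$$\overline{R^{(0)}(P)}=R^{(0)}(qP)\,B_0Y,\qquad (1-uq^j)R^{(j+1)}(P)=R^{(j)}(qP)\,B_j .$$
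By Lemma 6, every $R^{(j)}$ is TP.

Next, by (3.2),
$$(q)_k(bd)_k\,S_c^{n-1-k}\tau_{r,k}=\sum_lR^{(j)}_{r,l}(q^{n-1}P)\,(q)_l\,[x^l]\big(x^k(cx)_{n-1-k}\,G\big),$$
where $[x^l]$ extracts a coefficient. For $0\le k<n$, the polynomials $x^k(cx)_{n-1-k}$ are related to the monomials $x^k$ by a unitriangular matrix. We may therefore replace them by $x^k$ in the determinant of Lemma 8.

The Cauchy–Binet and Jacobi–Trudi formulas now express $T_\lambda$ as an $\mathcal R$-linear combination of the functions $s_\eta(a,c,aq,cq,aq^2,cq^2,\dots)$. Each of these equals
$$\sum_{\mu,\rho}g_{\eta\mu\rho}\,s_\rho(1,q,q^2,\dots)\,s_\mu(a,c),$$
where the Kronecker coefficients $g_{\eta\mu\rho}$ are nonnegative [M, §I.7]. Multiplication by $P$ preserves Schur positivity, so part 2 follows. ∎

### Proof of part 3

Cramer's rule gives $M_{(1^n),\emptyset}=(-1)^np_n(-W)$. The Ismail–Wilson generating function [IW], [KLS, (14.1.13)] states that
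$$(zq^{n-1})_n\,p_n(s+s^{-1})=\sum_{k=0}^n{n\brack k}(as,bs)_k\,(c/s,d/s)_{n-k}\,(abq^k)_{n-k}\,(cdq^{n-k})_k\,s^{n-2k}.$$
Taking $s=-w$ gives
$$T_{(1^n)}=\sum_{k=0}^n{n\brack k}(-aw,u)_k\,(-c/w,v)_{n-k}\,(abq^k)_{n-k}\,(cdq^{n-k})_k\,w^{n-2k}.$$
This is positive, since $ab<0$ and $cd<0$.

By (2.8), $\overline{N(c)}=N(cq)J(c)$, where $J(c)$ is tridiagonal with
$$J_{k,k+1}=1,\qquad J_{k,k}=\ell_k(cq^{-k}),\qquad J_{k+1,k}=\chi(cq^{-k})\,\omega_k>0.$$
The matrix $N(cq)$ is lower unitriangular. So the leading principal minor $\Delta_n$ of $J(c)$ equals that of $\overline{N(c)}$. By Lemma 8, it equals $T_{(1^n)}(cq^{1-n})>0$.

Hence $J(c)=LU$ with bidiagonal factors
$$L_{k,k}=U_{k,k+1}=1,\qquad U_{k,k}=\Delta_{k+1}/\Delta_k>0,\qquad L_{k+1,k}=J_{k+1,k}\Delta_k/\Delta_{k+1}>0.$$
This holds for every $c>0$. Lemmas 6(2) and 8 give $T_\lambda>0$. ∎

## 6. Proof of Theorem 3

We factor the matrix $m=(m_{r,k})$ into three TP matrices. The connection coefficients in Step 1 go back to Askey and Wilson [AW]. Step 2 is a form of the lecture hall positivity in [CK, CJKK]. We include short proofs of both.

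**Step 1: factorization.** Put
$$\Gamma_{r,k}={n_{\,} \brack k}\Big|_{n=r}\;c^{r-k}\,\frac{(abq^k,adq^k,bdq^k)_{r-k}}{(zq^{2k})_{r-k}}.$$
The identity $1/(x)_j-q^j/(xq)_j=(1-q^j)/(x)_{j+1}$ gives
$$\Gamma_{r,k}-S_c\Gamma_{r,k}=C^c_{k+1}\Gamma_{r,k+1}.$$
So $m$ and $(m|_{c=0})\Gamma$ both satisfy (2.3) for $c$, and they agree at $c=0$. A power series in $c$ fixed by $S_c$ is constant. Downward induction on $k$ therefore shows that the two matrices are equal.

Applying the same argument to $a$ gives
$$m=(m|_{a=c=0})\,\Gamma'\,\Gamma,$$
where $\Gamma'$ is obtained from $\Gamma$ by exchanging $a$ and $c$ and then setting $c=0$.

**Step 2: the factors $\Gamma$ and $\Gamma'$.** Put
$$\Lambda_{r,k}(x,y)={r\brack k}\frac{(-xq^k)_{r-k}}{(xyq^{2k})_{r-k}}.$$
The $q$-Chu–Vandermonde sum [GR, (II.7)] states that
$$\frac{(-x)_j}{(xy)_j}=\sum_i{j\brack i}q^{\binom i2}x^i\frac{(-y)_i}{(xy)_i}.$$
Replacing $(x,y,j)$ by $(xq^k,yq^k,r-k)$, we get
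$$\Lambda_{r,k}(x,y)=\sum_l{r\brack l}\cdot x^{l-k}q^{\binom l2-\binom k2}\Lambda_{l,k}(y,x).$$

The first matrix on the right is TP over $\mathbb N[q]$, by the $q$-Pascal recurrence and Lemma 6. Each minor of the second matrix is $0$, or $1$, or $x^iq^j$ times a minor of $\Lambda(y,x)$ with $i>0$ and $j\ge0$. Cauchy–Binet and induction on the total degree in $x,y$ show that $\Lambda$ is TP over $\mathbb N[q][[x,y]]$.

Now
$$\Gamma_{r,k}=\frac{\theta_r}{\theta_k}\,\Lambda_{r,k}(au/w,\,cvw),\qquad \theta_r=c^r(-avw,uv)_r .$$
For $r\ge k$, the polynomial $\theta_r/\theta_k$ has its coefficients in $\mathcal P_{r-k}$. A minor of $\Gamma$ with rows $r_i$ and columns $k_i$ vanishes unless $r_i\ge k_i$ for all $i$. Its Taylor coefficients therefore lie in $\mathcal P_{\sum(r_i-k_i)}$. The same holds for $\Gamma'$, whose entries are ${r\brack k}a^{r-k}(uvq^k)_{r-k}$.

**Step 3: the first factor.** At $a=c=0$, equation (2.8) reads $\overline m=mJ$, with
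$$J_{k,k+1}=1,\qquad J_{k,k}=W-(u/w+vw)q^k,\qquad J_{k+1,k}=(1-q^{k+1})(1-uvq^k).$$
This is the matrix of Lemma 7(2) with
$$E=u/w,\quad F=w,\quad x_k=1-q^k,\quad \phi_k=(1-u)/w,\quad\phi_k'=wq^k(1-v).$$
Apply Lemmas 6 and 7 with these quantities treated as independent variables. Each minor of $m|_{a=c=0}$ is then a polynomial in them with coefficients in $\mathbb N$. It is homogeneous of degree $\sum(r_i-k_i)$ in the $x_k,\phi_k,\phi'_k$, so it lies in $\mathcal P_{\sum(r_i-k_i)}$.

Cauchy–Binet completes the proof. ∎

## 7. Proofs of Theorems A and B

The coefficients in (2.1) are unchanged when $a,b,c,d,q$ are all inverted. Hence so is $M_{\lambda,\mu}$. It follows that, for some integer $N$ depending on $\lambda$,
$$T_\lambda(a^{-1},c^{-1},u^{-1},v^{-1},w^{-1},q^{-1})=(-z)^{-|\lambda|}q^{-N}\,T_\lambda(a,c,u,v,w,q).\tag{7.1}$$

### Proof of Theorem A

For $\epsilon\in\{0,1\}$, consider the specialization
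$$(a,c,u,v,w,q)\mapsto(A,\ C,\ q,\ q^{2\epsilon},\ 1,\ q^2).\tag{7.2}$$
It sends $\mathcal P_m$ into $(1-q)^m\,\mathbb N[q]$. For $\epsilon=0$, it sends $-A^d_k$ to $(1-q)\lambda^\nu_{2k+1}$ and $-C^d_k$ to $(1-q)\lambda^\nu_{2k}$.

Put $t+2=(1-q)x^2$. The two identities (2.2) for $d$ then become the recurrence for $p^\nu_n$, with $p^\nu_{2k+\epsilon}=x^\epsilon(1-q)^{-k}p_k$ under (7.2). Consequently, under (7.2),
$$\nu_{2r+\epsilon,2k+\epsilon}=(1-q)^{k-r}m_{r,k},\qquad \tau^{\rm KS}_{2r+\epsilon,2k+\epsilon}=(1-q)^{k-r}\tau_{r,k}.$$
Part 1 now follows from Theorem 1.

Since $\nu_{n,k}=0$ for $n-k$ odd, each $V_{\lambda,\mu}$ is either zero or, up to sign, the product of a minor with even indices and a minor with odd indices. Part 3 follows from Theorem 3.

For part 2, suppose that $V_{\lambda,\emptyset}\neq0$. Both minors then use initial columns. So there are partitions $\lambda^0,\lambda^1$ such that $V_{\lambda,\emptyset}=\pm\Phi/D$, where $D$ is a product of factors $1-ACq^i$ and
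$$\Phi=(1-q)^{-|\lambda^0|-|\lambda^1|}\,T_{\lambda^0}T_{\lambda^1}.$$
Here $T_{\lambda^\epsilon}$ is specialized by (7.2).

By Theorem 2(1), $\Phi\in\mathbb N[A,C,q]$. Thus $\Phi(1,1,1)\ne0$, and no factor of $D$ divides $\Phi$. These factors are irreducible, so $\Phi=\pm T^{\rm KS}_\lambda$. The sign is the one determined in [Cho].

By Theorem 2(2), $\Phi$ is Schur positive for $0<q<1$, and by continuity also for $q=1$. By (7.1), inverting $A,C,q$ multiplies $\Phi$ by a Laurent monomial in $AC$ and $q$. Since $s_\mu(A^{-1},C^{-1})=(AC)^{-|\mu|}s_\mu(A,C)$, the case $q>1$ follows. ∎

### Proof of Theorem B

Let $\alpha,\beta,\gamma,\delta,\xi,q$ be positive, with $q\ne1$, and let $w=\sqrt\xi$. By (1.1), $aw$ and $-u$ are the roots of a real quadratic, and their product is negative. The same holds for $c/w$ and $-v$. So we may take $a,c,u,v>0$. Then $1-u$ and $1-v$ have the sign of $1-q$. Put $\kappa=\alpha\beta w/(1-q)$.

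*Part 1.* Let $q<1$. Replace $(\beta,\delta)$ by $(s\beta,s\delta)$ and let $s\to\infty$. Then $v\to1$ and $c\to w\delta/\beta$. By (1.2), $s^{-|\lambda|}\widehat K_\lambda$ tends to the value of $\kappa^{|\lambda|}T_\lambda$ at this limit point.

We have
$$(1+awq^k)(1-uq^k)=q^k(1+aw)(1-u)+(1-q^k)(1+awuq^k).$$
After multiplication by $\kappa$, the two kinds of factors in $(*)$ therefore become
$$(\beta+\xi\delta q^i)\big(q^k+[k](\alpha+\gamma q^k)\big),\qquad [k+1]\,(\beta+\delta q^i)(\xi\alpha+\gamma q^k).$$
The limit is a nonempty sum of products of these polynomials. This proves the claim for $(\beta,\delta)$.

Exchanging $(\alpha,\gamma)$ with $(\beta,\delta)$ and inverting $\xi$ exchanges $(a,b)$ with $(c,d)$ and inverts $w$. This fixes $T_\lambda$ and multiplies $\widehat K_\lambda$ by $\xi^{-|\lambda|}$. The claim for $(\alpha,\gamma)$ follows.

*Part 2.* Let $q\to1^-$ with $\alpha,\beta,\gamma,\delta,\xi$ fixed. Then $u,v\to1$, $aw\to\gamma/\alpha$, $c/w\to\delta/\beta$, and
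$$\frac{1-u}{1-q}\to\bar u:=\frac1{\alpha+\gamma},\qquad\frac{1-v}{1-q}\to\bar v:=\frac1{\beta+\delta}.$$
Put $E=(\alpha+\gamma)(\beta+\xi\delta)$ and $F=(\beta+\delta)(\xi\alpha+\gamma)$. Note that $\varepsilon=(1-v)(w-1/(vw))$. For every fixed $i$,
$$\kappa e_k(cq^i)\to(\bar u+\bar v+k)E,\qquad \kappa o_k(cq^i)\to kF,$$
$$\kappa\varepsilon(1-zq^i)\to\bar v(\xi-1)(\alpha\beta-\gamma\delta)=\bar v(F-E).$$
It follows that
$$\kappa\ell_k(cq^i)\to\bar uE+\bar vF+k(E+F),\qquad \kappa^2\chi(cq^i)\omega_k\to(k+1)(\bar u+\bar v+k)EF.$$

These limits do not depend on $i$. By (2.8), the matrix $Z=\lim\,(\kappa^{r-k}\tau_{r,k})$ exists and satisfies $\overline Z=ZJ$. Here $J$ is the matrix of Lemma 7(2) with
$$x_k=k,\qquad \phi_k=\bar uE=\beta+\xi\delta,\qquad \phi_k'=\bar vF=\xi\alpha+\gamma .$$
By Lemmas 6 and 7, $Z$ is TP over $\mathbb N[\alpha,\beta,\gamma,\delta,\xi]$. Since $z=\gamma\delta/(\alpha\beta)$, its minors are the values of $(\alpha\beta-\gamma\delta)^{|\lambda|-|\mu|}K_{\lambda,\mu}$ at $q=1$.

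*Part 3.* For $q<1$, use (1.2) and Theorem 2(3). For $q>1$, Theorem 2(3) applies to the inverted parameters. By (7.1), $T_\lambda$ then has sign $(-1)^{|\lambda|}$, and so does $\kappa^{|\lambda|}$. For $q=1$, the polynomial $\widehat K_\lambda$ has nonnegative coefficients by part 2 and is nonzero by part 1. ∎
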